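# Optimal Lower Bounds for Gradient Descent at Any Time and for Any Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long step-sizes accelerate gradient descent (GD) on smooth convex functions. The best **upper bounds** are $O(N^{-\alpha})$ in the *non-anytime* setup and $O(N^{-\beta})$ in the *anytime* setup, where $\alpha=\log_2(1+\sqrt2)=1.2715\ldots$ and $\beta=2\alpha/(1+\alpha)=1.1195\ldots$. The first rate was recently shown to be optimal for the last iterate (Jeong and Hong, 2026). The second was known to be optimal up to a factor $N^{o(1)}$ (Ye and Liu, 2026b). We strengthen both **lower bounds** for nonnegative schedules. The bound $\Omega(N^{-\alpha})$ holds for the best iterate, and for every output computed from the observed values and gradients. The anytime rate $N^{-\beta}$ is optimal up to a constant factor. We also determine the optimal trade-off between the rate an infinite schedule guarantees at all times and the rate it reaches at selected times.

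## 1 Introduction

Let $\mathscr F_1(\mathbb R^d)$ be the class of nonconstant convex functions on $\mathbb R^d$ that have a minimizer and a $1$-Lipschitz gradient. Other smoothness constants reduce to this case by rescaling. Given a schedule $\eta=(\eta_t)$ of nonnegative step-sizes fixed in advance, GD iterates
$$x_t=x_{t-1}-\eta_t\nabla f(x_{t-1}).\tag{GD}$$
Its last-iterate **convergence rate** is
$$\mathcal R_N(\eta)=\sup\frac{f(x_N)-f(x^\star)}{\|x_0-x^\star\|^2},$$
where the supremum runs over $d$, $f\in\mathscr F_1(\mathbb R^d)$, $x^\star\in\arg\min f$ and $x_0\notin\arg\min f$. Throughout,
$$\rho=1+\sqrt2,\qquad \alpha=\log_2\rho,\qquad \nu=1/\alpha=0.786\ldots,\qquad \beta=\frac{2\alpha}{1+\alpha}.$$

### 1.1 Known Bounds for Step-Size Acceleration

A constant step-size gives the rate $\Theta(N^{-1})$ at best. In the **non-anytime** setting the schedule may depend on $N$. There the silver schedule attains $O(N^{-\alpha})$ when $N+1$ is a power of two (Altschuler and Parrilo, 2025), and composition rules extend this to all $N$ (Grimmer et al., 2025; Zhang and Jiang, 2026). In the **anytime** setting one infinite schedule must serve every horizon. Kornowski and Shamir (2024) asked what rate is then possible, and Zhang et al. (2025) obtained $O(N^{-\beta})$.

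Lower bounds beyond the classical $\Omega(N^{-2})$ of Nemirovsky and Yudin (1983) began with Tsai et al. (2026), Ma and Chen (2026) and Ye and Liu (2026a). Jung, Cho and Yun (2026) reached the exponents $1.450$ (non-anytime) and $1.184$ (anytime). Ye and Liu (2026b) then matched $\alpha$ and $\beta$, each with a loss of $\exp(O(\sqrt{\log N\log\log N}))$. Bell reduced the non-anytime loss to a power of $\log N$, and He and Cheng extended both exponents to real step-sizes; we rely on Jeong and Hong (2026) for these two results. Finally, Jeong and Hong proved $\mathcal R_N(\eta)=\Omega(N^{-\alpha})$ for all real schedules.

Two questions remain. First, the anytime bounds still differ by an unbounded factor. Second, these lower bounds for GD concern the last iterate. Their hard instances exploit overshooting, so earlier iterates may be much better than the last one. They do not exclude a gain from returning the best iterate, an average or an extrapolation. Luner and Grimmer (2024) studied the last two options for particular schedules.

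### 1.2 Our Contributions

We settle both questions for nonnegative schedules. The full statements are Theorems 3.2 and 4.2.

**Theorem 1.1 (Non-anytime lower bound for any output, informal).** *For every $\eta\in[0,\infty)^N$ there is an instance on which every point of $x_0+\operatorname{span}\{\nabla f(x_0),\dots,\nabla f(x_N)\}$ has gap $\Omega(N^{-\alpha})\|x_0-x^\star\|^2$. No output rule based on the observed values and gradients has a better worst-case order.*

**Theorem 1.2 (Anytime lower bound, informal).** *There is a universal $C_\star>0$ such that every infinite nonnegative schedule has $\limsup_n n^\beta\mathcal R_n(\eta_{1:n})\ge C_\star$. More generally, let $0<\gamma\le\beta$ and*
$$\hat\gamma:=\alpha-(\alpha-1)\gamma/2 .$$
*A schedule with rate $O(n^{-\gamma})$ at all times has rate $\Omega(n^{-\hat\gamma})$ at all large times, and this trade-off is attained.*

| Setting | Jung et al. | Best earlier bound we know | This paper | Upper bound |
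|---|---|---|---|---|
| Non-anytime | $N^{-1.450}$, last iterate | $N^{-\alpha}$, last iterate | $N^{-\alpha}$, **any output** | $N^{-\alpha}$ |
| Anytime | $N^{-1.184}$ | $N^{-\beta-o(1)}$ | $N^{-\beta}$ | $N^{-\beta}$ |

**Remark 1.3 (Origin of the techniques).** We use the checkpoint framework of Ma and Chen and of Jung et al., and the idea of bending the trajectory from Ye and Liu (2026b). The closest work is that of Jeong and Hong. It contains the backward construction, the splitting inequality of Lemma B.1, the averaging over thresholds, the normalization by $\max_z z^\nu\#\{t:\eta_t\ge z\}$, and the idea of treating four consecutive intervals at once. They use these to count the large steps of a schedule that contracts on strongly convex functions.

Our key lemma (Lemma 3.1) is a quantitative counterpart of that count for convex functions. An excess of large steps causes an *exponentially large* error that *persists* for a prescribed time. Theorem 1.1 needs both properties. All lower bounds below are proved in full, without invoking these papers.

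**Notation.** We write $[n]=\{1,\dots,n\}$, $\log^+x=\max\{\log x,0\}$, $S_t=\eta_1+\dots+\eta_t$, and
$$\mathcal N_n(z)=\#\{t\le n:\eta_t\ge1+z\}\qquad(z>0).$$
We often use $\rho^2=2\rho+1$, $\rho^\nu=2$ and $1-\nu>1/5$.

## 2 Hard Instance Construction Based on Gluing Components

An *instance* is a pair $(\sigma,x_0)$, where $\sigma$ is the maximum of finitely many linear forms, one of which is zero. We run GD on the Moreau envelope
$$F(x)=\min_y\{\sigma(y)+\tfrac12\|x-y\|^2\}.$$
The envelope of a finite convex function is convex and $1$-smooth. The minimizing $y$ is characterized by $x-y\in\partial\sigma(y)$, and $\nabla F(x)=x-y$. Here $F\ge0=F(0)$. The *height* of $x_t$ is $\sigma(x_t-\nabla F(x_t))$. It lies between $0$ and $F(x_t)$.

Fix $\eta_{1:n}$ with $\eta_n>1$, or let $n=0$. Place step $t$ on the time interval $[S_{t-1},S_t]$. If $t\le n$ and $\eta_t>1$, call the open interval $(S_{t-1}+1,S_t)$ a *jump* of size $\eta_t-1$. Times outside the jumps are *free*. The free times in $[0,S_n)$ form closed intervals, called *atoms*. Each atom has length at least $1$, and their total length is at most $n$.

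A *path* is a continuous curve $P$ whose right derivative $-g$ is piecewise constant and changes only at right endpoints of jumps. The values of $g$ are its *slopes*. The path is *admissible* if, at every free time,
$$\langle P,g\rangle\ge0\quad\text{and}\quad\langle P,g\rangle\ge\langle P,g'\rangle\ \text{ for every slope }g'.\tag{1}$$

**Lemma 2.1 (Realization).** *Let $P$ be admissible on $[0,S_n+\lambda]$, where $\lambda\ge1$. Let $\sigma(y)$ be the maximum of $0$ and of $\langle y,g'\rangle$ over the slopes $g'$, and let $x_0=P(0)$. For any nonnegative continuation of $\eta_{1:n}$, we have $x_t=P(S_t)$ and $\nabla F(x_t)=g(S_t)$ whenever $S_t+1\le S_n+\lambda$.*

*Proof.* The interval $[S_t,S_t+1]$ lies in one atom or in $[S_n,S_n+\lambda]$. Hence $P(S_t)-P(S_t+1)=g(S_t)$, and this vector belongs to $\partial\sigma(P(S_t+1))$ by (1). Induction on $t$ finishes the proof. ∎

Now select some jumps as *checkpoints*, including the last one. They cut $[0,S_n)$ into *blocks*. A block is a *gap* of length $w$ followed by a checkpoint of size $c$.

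A *component* is an admissible path on one block that runs from a vector $a\ne0$ to a vector $a'\neq0$ orthogonal to $a$. Its *gain* is $q=\|a'\|/\|a\|$. It *has scale* $\ell$ if, for all its slopes $g'$ and at all its free times,
$$0\le\langle g',a\rangle\le4\|a\|^2/\ell,\qquad\langle P,g\rangle\ge\langle P,a\rangle/\ell.\tag{2}$$
It *accepts* $\ell'$ if, likewise,
$$\langle g',a'\rangle\le\|a'\|^2/\ell',\qquad\langle P,g\rangle\ge4\langle P,a'\rangle/\ell'.\tag{3}$$

**Lemma 2.2 (General lower bound).** *Let $\lambda\ge1$ and suppose there are $k$ blocks. Suppose block $i$ carries a component of gain $q_i$ and scale $\ell_i$ that accepts $\ell_{i+1}$, where $\ell_{k+1}=2\lambda$. Then some instance with $\|x_0\|=1$ has height at least $\frac1{4\lambda}\prod_iq_i^2$ at every $t\ge n$ with $S_t+1\le S_n+\lambda$. The case $n=k=0$ is allowed.*

We use three kinds of components. The first is adapted from Ma and Chen and is always available.

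**Lemma 2.3 (Straight component).** *For every block and every $\ell'>0$, there is a component of scale $2(w+c)$ that accepts $\ell'$ and has*
$$q^{-2}=\frac{2w}{c}+\frac{8w}{\ell'}\Big(1+\frac wc\Big).$$

The other two reach the origin just before the checkpoint. A *turn with tilt* $\kappa$ is an admissible path on a gap, from $a\neq0$ to $0$, whose last slope $b\ne0$ is orthogonal to $a$, and which satisfies
$$0\le\langle g',a\rangle\le4\|a\|^2/w,\qquad\langle g',b\rangle\ge-\kappa\|b\|^2,\qquad\langle P,b\rangle\ge0\tag{4}$$
for all slopes and times. Its *cost* is $\log(\|a\|/\|b\|)$.

Keeping the slope $b$ across the checkpoint gives a component with $a'=-cb$ and $-\log q=\text{cost}-\log c$. This component has scale $w$, because $a/w$ is an average of its slopes. By (4), it accepts every $\ell'\le c/\kappa$.

The *depth* of a jump inside a gap is the distance from its right endpoint to the right end of the gap.

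**Lemma 2.4 (Planar turn).** *Let $K\ge3$ and $1=\zeta_0\le\dots\le\zeta_K<w/(K+1)$. Suppose that for each $k\in[K]$ the gap contains a jump of size at least $K\zeta_{k-1}$ and depth at most $\zeta_k$. Then the gap has a turn with tilt $2\zeta_K/w$ and cost at most $\log w+6/K$.*

**Lemma 2.5 (Four-piece turn).** *Let three jumps of sizes $d_1,d_2,d_3$ cut a gap into pieces of lengths $u_1,\dots,u_4$. Put $w_L=u_1+d_1+u_2$, $w_R=u_3+d_3+u_4$, and*
$$D_1=\log\frac{u_1u_2}{w_Ld_1},\qquad D_2=\log\frac{w_Lw_R}{wd_2},\qquad D_3=\log\frac{u_3u_4}{w_Rd_3}.$$
*There is a universal $\varepsilon_0>0$ with the following property. Suppose $(u_1,u_2,u_3,u_4,d_1,d_3)/d_2$ is within $\varepsilon_0$ of $(1,1,1,1,\rho^{-1},\rho^{-1})$, and $(p_1,p_2,p_3)$ is within $\varepsilon_0$ of $(19,43,19)/50$. Then the gap has a turn with tilt $1/3$ and cost at most $\log w+\sum_jp_jD_j$.*

Lemmas 2.2–2.5 are proved in Appendix A.

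## 3 Optimal Non-Anytime Lower Bound for Any Output

Both main theorems rest on the next lemma.

**Lemma 3.1 (Amplification).** *There is a universal $C_0\ge1$ with the following property. Suppose $\Theta>0$, $\eta_n\ge1+\Theta$, and*
$$\Lambda:=\Theta^\nu\mathcal N_n(\Theta)=\max_{0<z\le\Theta}z^\nu\mathcal N_n(z)\ \ge\ C_0n .$$
*Then for every $\lambda\ge\Theta$ there is an instance with $\|x_0\|=1$ whose height is at least*
$$e^{\mathcal N_n(\Theta)-6}\,\Theta^2/\lambda^3$$
*at every $t\ge n$ with $S_t+1\le S_n+\lambda$.*

The hypothesis forces $\Theta\ge1$, so $t=n$ is always covered.

*Proof sketch.* For a threshold $\theta<\Theta$, take as checkpoints roughly the jumps larger than $\theta$. If each block had gain $c/w$, the splitting inequality would show that the logarithm of the total gain, integrated against $d(\theta^\nu)$, is at least $\Lambda-O(n)+\mathcal H$. Here $\mathcal H\ge0$ measures the deviation of the schedule from silver proportions.

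Planar turns lose $6/K$ per block, and $\mathcal H$ pays for this where the schedule is far from silver. Elsewhere we use four-piece turns, and we shift the thresholds so that the terms $p_jD_j$ leave the integral exactly unchanged. Straight components handle the remaining blocks. Appendix B gives the full proof. ∎

**Theorem 3.2 (Non-anytime lower bound for any output).** *There is a universal $c>0$ with the following property. For every $N\ge1$ and $\eta\in[0,\infty)^N$, there are $d$, functions $f_+,f_-\in\mathscr F_1(\mathbb R^d)$ with minimum value $0$, and a point $x_0$ within distance $\sqrt3$ of a minimizer of each, such that:*

1. *GD from $x_0$ produces the same iterates, values and gradients on $f_+$ and $f_-$ for $t=0,\dots,N$;*
2. *$f_\pm(x)\ge cN^{-\alpha}$ for all $x\in x_0+\operatorname{span}\{\nabla f_\pm(x_0),\dots,\nabla f_\pm(x_N)\}$;*
3. *$f_+(x)+f_-(x)\ge2cN^{-\alpha}$ for all $x\in\mathbb R^d$.*

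*By 1 and 3, every output rule based on the observed values and gradients, even a randomized one, has expected gap at least $cN^{-\alpha}$ on $f_+$ or on $f_-$.*

*Proof.* Put $W=(5C_0N)^\alpha\ge N$ and
$$Z_t=\int_0^W\mathcal N_t(z)\,dz=\sum_{\tau\le t}\min\{(\eta_\tau-1)^+,W\}.$$
For $j\ge0$, *window* $j$ is the set of $t\in\{0,\dots,N\}$ with $\lfloor Z_t/W\rfloor=j$.

**Step 1: one instance per window.** We claim that each nonempty window $j$ has an instance with $\|x_0\|=1$ and height at least $c_1(j+1)^2/W$ throughout the window. Here $c_1\in(0,1]$ is universal.

In window $0$ we have $S_t\le N+W\le2W$. Lemma 2.2 with $n=0$ and $\lambda=3W$ gives height at least $1/(12W)$.

Let $j\ge1$ and let $t_j$ be the first element of window $j$. Let $\Theta$ maximize $z^\nu\mathcal N_{t_j}(z)$ over $(0,W]$, and call the maximum $\Lambda$. Then $jW\le Z_{t_j}\le5\Lambda W^{1-\nu}$, so
$$\Lambda\ge jW^\nu/5\ge C_0N.$$
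Let $n\le t_j$ be the last index with $\eta_n\ge1+\Theta$. Passing from $t_j$ to $n$ preserves $\mathcal N(\Theta)$ and increases no other count, so Lemma 3.1 applies to $\eta_{1:n}$.

For $t$ in the window, every step with index in $(n,t]$ is smaller than $1+W$. Hence $S_t-S_n\le N+Z_t\le(j+2)W$, and we may take $\lambda=(j+3)W$. With $u=W/\Theta\ge1$, we have $\mathcal N_n(\Theta)\ge ju^\nu/5\ge(j+u^\nu)/10$. The height in the window is therefore at least
$$\frac{e^{-6}}{W}\cdot\frac{e^{j/10}}{(j+3)^3}\cdot\frac{e^{u^\nu/10}}{u^2}\ \ge\ \frac{c_1(j+1)^2}{W}.$$

**Step 2: all windows at once.** Replacing $(\sigma,x_0)$ by $(s\sigma,sx_0)$ multiplies iterates by $s$ and heights by $s^2$. Apply this to the $j$-th instance with $s=1/(j+1)$, and add the resulting functions on the product space. GD runs independently on the factors, and their nonnegative heights add. We obtain an instance $(\sigma,\bar x_0)$ with $\|\bar x_0\|^2\le2$ whose iterates $\bar x_0,\dots,\bar x_N$ all have height at least $\epsilon:=c_1/W\le1$.

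**Step 3: a hidden coordinate.** Let $f_\pm$ be the Moreau envelope of
$$\sigma_\pm(y,z)=\max\{\sigma(y),\ \epsilon(1\pm z)\},\qquad z\in\mathbb R,$$
and let $x_0=(\bar x_0,0)$. The function $f_\pm$ is nonnegative and vanishes at $(0,\mp1)$, which is within $\sqrt3$ of $x_0$.

Put $y_t=\bar x_t-\nabla F(\bar x_t)$. We have $\sigma_\pm\ge\sigma$ everywhere, with equality at $(y_t,0)$ by Step 2. So $(y_t,0)$ attains the minimum defining $f_\pm(\bar x_t,0)$. Thus $f_\pm$ has value $F(\bar x_t)$ and gradient $(\nabla F(\bar x_t),0)$ at $(\bar x_t,0)$. This proves item 1 and shows that the affine span lies in $\{z=0\}$.

Finally, $\sigma_\pm\ge\epsilon(1\pm z)$ implies
$$f_\pm(x,z)\ge\epsilon(1\pm z)-\epsilon^2/2\ge\epsilon/2\pm\epsilon z .$$
Items 2 and 3 follow with $cN^{-\alpha}=\epsilon/2$. ∎

**Why is exponential growth needed?** Adding one last-iterate instance for each $t\le N$ would multiply the squared initial distance by $N$. Persistence reduces this to one instance per window. Growth in $j$ then makes the squared initial distances summable.

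## 4 Optimal Anytime Lower Bound

Fix an infinite nonnegative schedule. Write $r_n=\mathcal R_n(\eta_{1:n})$ and $M_n=\max_{t\le n}\eta_t$. Following Tsai et al. and Jung et al., we compare $r_n$, $S_n$ and $M_n$. We need three elementary bounds:
$$r_n\ge\frac1{4(1+S_n)},\qquad r_n\ge\frac12\Big(\frac{\eta_n-1}{1+S_{n-1}}\Big)^2\ \text{ if }\eta_n>1,\qquad S_n\le2(n+1)^4\sqrt{2r_n}.\tag{5}$$

The first is Lemma 2.2 with no blocks and $\lambda=1+S_n$.

For the second, apply Lemma 2.1 to the scalar path that starts at $1$, has slope $g=1/(1+S_{n-1})$ until time $S_n$, and then has slope $-(\eta_n-1)g$ for one time unit. Then use $F\ge\frac12\|\nabla F\|^2$.

For the third, the quadratics $zx^2/2$ show that $Q(z)=z\prod_{t\le n}(1-z\eta_t)$ satisfies $|Q|\le\sqrt{2r_n}$ on $[0,1]$. Markov's inequality states that $\max_{[0,1]}|Q'|\le2(\deg Q)^2\max_{[0,1]}|Q|$ for every polynomial $Q$. Applying it twice bounds $|Q''(0)|=2S_n$.

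**Lemma 4.1 (Sum bound).** *Suppose $M_n\to\infty$ and $r_n\le Bn^{-\gamma}$ for all large $n$, where $B,\gamma>0$. Then $S_n\le6C_0\,nM_n^{1-\nu}$ for all large $n$.*

*Proof.* Choose $n'\le n$ with $\eta_{n'}=M_n$. Then $n'\to\infty$ as $n\to\infty$. For large $n$, (5) gives
$$M_n\le3\sqrt{r_{n'}}\,S_{n'},\qquad M_n\le S_{n'}\le (n')^5.\tag{6}$$
Let $\Theta\le M_n-1$ maximize $z^\nu\mathcal N_n(z)$ over $z>0$, with maximum $\Lambda$. Then
$$S_n\le n+\int_0^{M_n}\mathcal N_n(z)\,dz\le n+5\Lambda M_n^{1-\nu}.$$
It therefore suffices to show $\Lambda<C_0n$.

Suppose $\Lambda\ge C_0n$. Then $S_n\le6\Lambda M_n^{1-\nu}$, and by (6),
$$\mathcal N_n(\Theta)\ge\Lambda M_n^{-\nu}\ge\frac{S_n}{6M_n}\ge\frac{(n')^{\gamma/2}}{18\sqrt B}.$$
Let $m\in[n',n]$ be the last index with $\eta_m\ge1+\Theta$. Lemma 3.1 for $\eta_{1:m}$ with $\lambda=\Theta$ gives
$$r_m\ge (n')^{-5}\exp\Big(\frac{(n')^{\gamma/2}}{18\sqrt B}-6\Big).$$
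The right side tends to infinity with $n$, whereas $r_m\to0$. So $\Lambda<C_0n$ for all large $n$. ∎

**Theorem 4.2 (Anytime lower bound and trade-off).** *There are universal constants $c,C_\star>0$ with the following properties. Let $0<\gamma\le\beta$ and $\hat\gamma=\alpha-(\alpha-1)\gamma/2$.*

1. *If $r_n\le Bn^{-\gamma}$ for all large $n$, then $r_n\ge c\,B^{-(\alpha-1)/2}\,n^{-\hat\gamma}$ for all large $n$.*
2. *Every infinite nonnegative schedule satisfies $\limsup_n n^\beta r_n\ge C_\star$. In particular, $r_n=o(n^{-\beta})$ is impossible.*
3. *Some positive schedule has $r_n=O(n^{-\gamma})$ for all $n$, and $r_n=O(n^{-\hat\gamma})$ along a subsequence.*

*Proof.* Note that $\hat\gamma\ge\beta>1$, with $\hat\gamma=\beta$ when $\gamma=\beta$. We first prove item 1.

**Case 1: $M_n$ is bounded.** The first bound in (5) gives $r_n=\Omega(1/n)$, which is stronger than the claim.

**Case 2: $M_n\to\infty$.** Take $n'$ as above, so that $M_{n'}=M_n$. Insert Lemma 4.1 at time $n'$ into (6). This gives
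$$M_n^\nu\le18C_0\,n'\sqrt{r_{n'}}\le18C_0\sqrt B\,n^{1-\gamma/2}.$$
Since $(1-\nu)/\nu=\alpha-1$, Lemma 4.1 at time $n$ now yields
$$S_n\le6C_0(18C_0\sqrt B)^{\alpha-1}n^{\hat\gamma}.$$
Item 1 follows from $r_n\ge1/(8S_n)$.

For item 2 we may assume the limit superior is finite. Let $B$ be any larger number. Item 1 with $\gamma=\beta$ gives $B\ge cB^{-(\alpha-1)/2}$, so $B\ge C_\star:=c^{2/(1+\alpha)}$.

Item 3 is the construction of Zhang et al. (2025) with a different growth parameter. It is verified in Appendix C. ∎

**Why $\hat\gamma$?** The guarantee at all times limits each step to about $n^{-\gamma/2}S_n$. Steps of size at most $M$ can sum to only about $nM^{1-\nu}$ before amplification sets in. Together these give $S_n\lesssim n^{\hat\gamma}$. The anytime exponent $\beta$ is the fixed point of $\gamma\mapsto\hat\gamma$.

## 5 Discussion

With the known upper bounds, the optimal non-anytime rate is $\Theta(N^{-\alpha})$ even when the output rule is free. The optimal anytime rate of the last iterate is $\Theta(n^{-\beta})$.

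**Queries versus output.** Momentum methods reach $O(N^{-2})$. Theorem 3.2 shows that this advantage cannot be recovered by post-processing. The points that GD queries do not reveal enough about $f$.

**No fast stopping times.** Take $\gamma=\beta$ in Theorem 4.2. Every schedule with the optimal anytime rate, including that of Zhang et al., has $r_n=\Theta(n^{-\beta})$ along the whole sequence.

**Limitations.** The constants rely on compactness arguments and are not optimized. We treat deterministic nonnegative schedules in unrestricted dimension. Unlike the last-iterate theorem of Jeong and Hong, our results do not cover negative step-sizes.

# APPENDICES

## A Proofs: Hard Instance

### A.1 Proof of Lemma 2.2

Choose mutually orthogonal vectors $a_1,\dots,a_{k+1}$ with $\|a_1\|=1$ and $\|a_{i+1}\|=q_i\|a_i\|$. Conditions (1)–(3) are invariant under scaling and linear isometries. So we may let component $i$ run from $a_i$ to $a_{i+1}$ inside $\operatorname{span}(a_i,a_{i+1})\oplus E_i$, where the spaces $E_i$ are orthogonal to each other and to all $a_j$.

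On $[S_n,S_n+\lambda]$, add a part $k+1$ with constant slope $a_{k+1}/(2\lambda)$. It is admissible and satisfies (2) with $\ell=2\lambda$. On it, $\langle P,g\rangle\ge\|a_{k+1}\|^2/(4\lambda)$.

On each part $i$ we have $\langle P,a_i\rangle\ge0$. For $i\le k$, this is because the quantity is nonincreasing by (2) and ends at $0$.

It remains to check (1) when $P$ and $g'$ come from different parts. Nonadjacent parts are orthogonal. For parts $i$ and $i+1$, put $a=a_{i+1}$ and $\ell=\ell_{i+1}$. Then
$$\langle P,g'\rangle=\langle P,a\rangle\langle g',a\rangle/\|a\|^2.$$

- If $P$ is on part $i$, then (2) for part $i+1$ bounds this by $\max\{0,4\langle P,a\rangle/\ell\}$. That is at most $\langle P,g\rangle$ by (1) and (3) for part $i$.
- If $P$ is on part $i+1$, then (3) for part $i$ bounds it by $\langle P,a\rangle/\ell$. That is at most $\langle P,g\rangle$ by (2).

The glued path is admissible, and Lemma 2.1 applies. ∎

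### A.2 Proof of Lemma 2.3

Take $a\perp a'$ with $\|a\|=1$ and $\|a'\|=q$. Put $L=w+c$ and $g=(a-a')/L$. On the gap, $P=ua+(1-u)a'$ with $c/L\le u\le1$. The stated gain is $q^2=c/(2w(1+4L/\ell'))$, so
$$(1-u)q^2\le\frac{u}{2(1+4L/\ell')}.$$
It follows that
$$\langle P,g\rangle=\frac{u-(1-u)q^2}{L}\ \ge\ \frac u{2L}\ \ge\ \frac{4(1-u)q^2}{\ell'}.$$
Together with $\langle g,a\rangle=1/L$ and $\langle g,a'\rangle<0$, this gives (1)–(3) with $\ell=2L$. ∎

### A.3 Proof of Lemma 2.4

Let the given jumps have sizes $d_k$ and depths $\tau_k$. We work in $\mathbb C$, take $b=1$, and describe the path backward from $0$.

**Case 1: $d_k\ge\tau_k$ for some $k$.** Write $\tau=\tau_k$. Use slope $1$ after this jump. On and before the jump, use the unit vector $g_1$ with real part $-\tau/(w-\tau)$ and positive imaginary part. Then $a=\tau+(w-\tau)g_1$ is purely imaginary, and $|a|\le w$.

After the jump, $P$ is a nonnegative multiple of $1$, so the slope $1$ is maximal in (1). Before the jump, $P=\tau+tg_1$ with $t\ge d_k\ge\tau$. There,
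$$\langle P,g_1-1\rangle=(t-\tau)(1-\operatorname{Re}g_1)\ge0.$$

**Case 2: $d_k<\tau_k$ for all $k$.** Put $\tau_0=0$ and $\tau_{K+1}=w$. Then $\tau_k>d_k\ge K\tau_{k-1}$ for $k\in[K]$. Between depths $\tau_k$ and $\tau_{k+1}$, use the slope
$$g_k=(1+i\tan\phi)^k\quad(0\le k\le K),\qquad \frac{\pi}{2K}\le\phi\le\frac\pi{2K-2}.$$
All arguments $k\phi$ lie in $[0,\pi)$. Since $g_{k+1}-g_k=i\tan\phi\,g_k$, the real parts are nonincreasing, and they lie in $[0,1]$ for $k<K$.

Let $a=\sum_k(\tau_{k+1}-\tau_k)g_k$. At the smallest $\phi$ we have $\operatorname{Re}a>0$. At the largest, $\operatorname{Re}g_K\le-\sin\phi\le-1/K$, so $\operatorname{Re}a\le\tau_K-(w-\tau_K)/K<0$. Choose $\phi$ with $\operatorname{Re}a=0$. Then $\operatorname{Re}g_K\ge-\tau_K/(w-\tau_K)$, and
$$\log(|a|/w)\le-K\log\cos\phi\le K\phi^2\le6/K.$$

At a free time with slope $g_k$, $k\ge1$, we have $P=\sum_{j<k}(\tau_{j+1}-\tau_j)g_j+tg_k$ with $t\ge d_k$. Hence $0\le\arg P\le k\phi$. Using $\sin(j\phi)\le j\sin\phi$,
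$$\operatorname{Im}(P\overline{g_{k-1}})\ge|g_{k-1}||g_k|\sin\phi\,(d_k-K\tau_{k-1})\ge0,$$
so $\arg P\ge(k-1)\phi$. Now $\langle P,g_{j+1}-g_j\rangle=\tan\phi\operatorname{Im}(P\overline{g_j})$ is nonnegative for $j<k$ and nonpositive for $j\ge k$. So $g_k$ is maximal in (1). The same holds for $k=0$, where $P$ is real and nonnegative.

**Both cases.** The real part of $P$ rises from $0$ and then falls to $0$. Hence $\langle P,g\rangle\ge\langle P,b\rangle\ge0$ at free times. The tilt is at most $\zeta_K/(w-\zeta_K)\le2\zeta_K/w$.

Every slope has $\langle g',a\rangle\ge0$, and the time integral of $\langle g,a\rangle$ equals $\|a\|^2$. The first slope in time lasts at least $w/2$, and it maximizes $\langle g',a\rangle$ by (1). Thus $\langle g',a\rangle\le2\|a\|^2/w$, which completes (4). ∎

### A.4 Proof of Lemma 2.5

For each set $J$ in the table below, define a scalar path $P_J$. It starts at $w$ and changes slope only after the jumps indexed by $J$. It vanishes at the left endpoints of those jumps and at the end of the gap. These conditions determine it, and its last slope is
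$$b_J=(-1)^{|J|}\exp\Big(-\sum_{j\in J}D_j\Big).$$
In the order of the table, give the five sets the weights
$$(\pi_J)=(1-p_2,\ \ p_2-p_1-p_3+z,\ \ p_3-z,\ \ p_1-z,\ \ z).$$
They sum to $1$, and $\sum_{J\ni j}\pi_J=p_j$. Choose $z$ so that $\sum_J\pi_Jb_J=0$. This equation is affine in $z$ with a negative coefficient, so $z$ depends continuously on the data.

At the reference data of the lemma, all $D_j$ vanish and $z=1/5$. The weights and the slopes on the four pieces are then as follows.

| $J$ | $50\pi_J$ | piece 1 | piece 2 | piece 3 | piece 4 |
|---|---|---|---|---|---|
| $\varnothing$ | 7 | $1$ | $1$ | $1$ | $1$ |
| $\{2\}$ | 15 | $\rho$ | $\rho$ | $-1$ | $-1$ |
| $\{2,3\}$ | 9 | $\rho$ | $\rho$ | $-\rho$ | $1$ |
| $\{1,2\}$ | 9 | $\rho^2$ | $-\rho$ | $1$ | $1$ |
| $\{1,2,3\}$ | 10 | $\rho^2$ | $-\rho$ | $\rho$ | $-1$ |

Equal entries in a row remain equal for all data. On each piece, $P_J$ is zero or has the sign of its slope. Every strict inequality verified below at the reference data persists when $\varepsilon_0$ is small, as does positivity of the weights.

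Let $P=(\sqrt{\pi_J}P_J)_J\in\mathbb R^5$, with slopes $g_1,g_2,g_3,g_4=b$. Then $\|a\|=w$ and $a\perp b$. Jensen's inequality gives
$$\|b\|^2=\sum_J\pi_Jb_J^2\ge\exp\Big(-2\sum_jp_jD_j\Big),$$
which is the claimed cost.

**Conditions (4).** At the reference data, $\|b\|=1$ and
$$\tfrac{50}{w}\big(\langle g_i,a\rangle\big)_{i\le3}=(7+24\rho+19\rho^2,\ 7+5\rho,\ 1+\rho)\in(0,200)^3,$$
$$50\big(\langle g_i,b\rangle\big)_{i\le3}=(6-8\rho,\ 7-5\rho,\ 31-19\rho)\in(-\tfrac{50}3,0)^3.$$
These give the first two conditions with $\kappa=1/3$. They also show that $\langle P,b\rangle$ rises from $0$ until piece 4 and then falls to $0$, which gives the third.

**Admissibility.** On piece $i$ we need $\langle P,g_i-g_j\rangle\ge0$ for all $j$. By the table, this holds coordinate by coordinate when $i\in\{1,2\}$, and when $i=3$ and $j\ne1$. On piece 4, $P$ is a nonnegative multiple of $b$, so it follows from $\langle g_j,b\rangle<0$.

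Only $(i,j)=(3,1)$ remains, and it suffices to test the two ends of piece 3. At the reference data, the vector $(P_J)_J/d_2$ equals $\rho(1,-1,-1,1,1)$ at the left end and $\sqrt2\,(1,-1,0,1,0)$ at the right end. The corresponding values of $50\langle P,g_3-g_1\rangle/d_2$ are
$$5\rho(1+\rho)>0\qquad\text{and}\qquad\sqrt2\,(15-3\rho)>0 .$$
Finally, $\langle P,g\rangle\ge\langle P,b\rangle\ge0$. ∎

## B Proofs: Non-Anytime Lower Bound

This appendix proves Lemma 3.1. We write $\mathcal N=\mathcal N_n$ and use $n\le\Lambda$. The universal constants are chosen in the order $\varepsilon$, $C_1$, $K$, $\theta_0$, $C_0$.

### B.1 The splitting inequality

Put
$$A=\frac{\alpha}{2-\sqrt2},\qquad h(x)=Ax^\nu-\log x,\qquad H(x,y)=h(x)+h(y)-h(x+y+1).$$
The inequality $H\ge0$ is due to Jeong and Hong. We prove the form we need.

**Lemma B.1.** *Let $x,y>0$.*

1. *$h(x)\ge1$ and $H(x,y)\ge0$.*
2. *For each $\varepsilon>0$ there is $C_\varepsilon$ such that $1+\min\{x,y\}^\nu\le C_\varepsilon H(x,y)$ whenever $\max\{|x-\rho|,|y-\rho|\}>\varepsilon$.*
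3. *If $\min\{x,y\}\le1$, then $H(x,y)\ge\log^+(1/x)+\log^+(1/y)-A$.*

*Proof.* Since $A\nu>1$, we have $h(x)\ge(x^\nu-\log x^\nu)/\nu\ge1$. Assume $x\le y$ and put $w=x+y+1$. Item 3 follows from $w^\nu\le x^\nu+y^\nu+1$ and $w\ge\max\{1,y\}$.

The function $y^\nu-w^\nu$ increases in $y$, so
$$H(x,y)\ge A\big(2x^\nu-(2x+1)^\nu\big)-\log x.\tag{7}$$
The right side tends to infinity as $x\to0$ and grows like a positive multiple of $x^\nu$ as $x\to\infty$. If $x$ stays in a compact subset of $(0,\infty)$ and $y\to\infty$, then $H\to h(x)\ge1$ uniformly. Hence $H\ge1/2$ outside a compact subset of $(0,\infty)^2$. Since $H(\rho,\rho)=0$, the minimum of $H$ is attained at a critical point.

At a critical point, $h'(x)=h'(y)=h'(w)$. The function $x^2h''(x)=1-A\nu(1-\nu)x^\nu$ changes sign once, so $h'$ takes no value three times. Therefore $x=y$. With $t=x/w\in(0,\frac12)$, the equation $h'(x)=h'(w)$ becomes
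$$A\nu\,(1-2t)^{-\nu}\Big(1-\frac{1-t^\nu}{1-t}\Big)=1.$$
The left side is strictly increasing, by concavity of $t^\nu$. The equation holds at $t=1/\rho$, which corresponds to $x=\rho$.

So $(\rho,\rho)$ is the unique minimizer, which proves item 1. Compactness and (7) give item 2. ∎

### B.2 A family of checkpoint sets

**The forest.** Call a jump of size at least $\Theta$ a *top jump*. Removing the top jumps from $[0,S_n)$ leaves $\mathcal N(\Theta)$ intervals, the *roots*. Split each interval that is not an atom at its largest jump, breaking ties arbitrarily, and repeat. This gives a binary forest whose leaves are the atoms.

For a node $v$, let $w_v$ be its length, $c_v$ the size of its splitting jump, and $m_v=c_v^\nu$. Atoms have $c_v=0$. Write $v^+$ for the parent and $v_L,v_R$ for the children. For a root, set $c_{v^+}=\Theta$ and $m_{v^+}=\Theta^\nu$. Thus $m_v\le m_{v^+}$ always.

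For internal $v$, put
$$D_v=\log\frac{w_{v_L}w_{v_R}}{w_vc_v},\qquad H_v=H\Big(\frac{w_{v_L}}{c_v},\frac{w_{v_R}}{c_v}\Big).$$
Define the total slack, a sum of nonnegative terms, by
$$\mathcal H=\sum_{\text{internal }v}m_vH_v+\Theta^\nu\sum_{\text{roots }v}\big(h(w_v/\Theta)-1\big).$$
The identity $m_v(D_v+H_v)=A(w_{v_L}^\nu+w_{v_R}^\nu-w_v^\nu)$ telescopes over the forest. Since $\sum_{\text{atoms}}w_v^\nu\le n$, we obtain
$$\Theta^\nu\sum_{\text{roots }v}\log\frac{w_v}\Theta+\sum_{\text{internal }v}m_vD_v\ \le\ An-\Lambda-\mathcal H.\tag{8}$$

**Marked nodes.** An internal node $v$ is *balanced* if $w_{v_L}/c_v$ and $w_{v_R}/c_v$ are both within $\varepsilon$ of $\rho$. All other nodes, including atoms, are *unbalanced*. Below, $o(1)$ denotes a quantity that tends to $0$ uniformly as $\varepsilon\to0$, and $\varepsilon$ is a small universal constant. A balanced node has $D_v=o(1)$. If $v$ and $v^+$ are both balanced, then $m_{v^+}=(2+o(1))m_v$.

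A node $v$ is *marked* if both of the following hold:

- It is not a root, and it, its parent, its children and its grandchildren are all balanced.
- The jump immediately after $v$ is the splitting jump of a balanced node.

Let $\mathbf 1_v$ indicate that $v$ exists and is marked. Define
$$\chi_v=\mathbf 1_v\,m_v/131,\qquad s_v=m_v-43\chi_v-19\chi_{v^+},\qquad\Delta_v=s_{v^+}-s_v,$$
with $s_{v^+}=\Theta^\nu$ for a root. Since $(131-43-38)/131>1/3$, we have $m_v/3\le s_v\le m_v$.

If none of $v,v^+,v^{++}$ is marked, then $\Delta_v=m_{v^+}-m_v\ge0$. Otherwise $v$ and $v^+$ are balanced, and
$$\Delta_v=\frac{m_v}{131}\big(131+43\,\mathbf 1_v-48\,\mathbf 1_{v^+}-76\,\mathbf 1_{v^{++}}+o(1)\big)>0.\tag{9}$$
Call $v$ a *core* node if $v,v^+,v^{++}$ are all marked. Set $\mu_v=\Delta_v$ for core nodes and $\mu_v=50\chi_v$ for the others. By (9), $0\le\mu_v\le\Delta_v$ always, and $\mu_v=(50+o(1))\chi_v$ for marked $v$.

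**Levels.** Let $s\in(0,\Theta^\nu)$ and $\theta=s^\alpha$. At level $s$, the checkpoints are the top jumps and the splitting jumps of the nodes with $s_v>s$. Because $\Delta_v\ge0$, the gaps are exactly the nodes with $s_v\le s<s_{v^+}$. Every checkpoint is larger than $\theta$. Every jump inside a gap is smaller than both $5\theta$ and $\Theta$, since $3^\alpha<5$.

A gap $v$ is *mixed* at level $s$ if $s<s_v+\mu_v$, and *plain* otherwise. A mixed gap is marked. Apply Lemma 2.5 to it with $(p_1,p_2,p_3)=(19,43,19)\chi_v/\mu_v$. This gives a turn with tilt $1/3$ and cost at most $\log w_v+\omega_v$, where
$$\omega_v=\frac{\chi_v}{\mu_v}\big(19D_{v_L}+43D_v+19D_{v_R}\big),\qquad|\omega_v|\le1 .$$

Number the blocks at level $s$ from left to right. Block $i$ has gap length $w_i$ and checkpoint size $c_i$. Put $\bar c_i=\min\{c_i,\Theta\}$. Let $\omega_i$ be the above quantity if the gap is mixed, and $0$ if it is plain. Define
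$$I(s)=\sum_i\big(\log(w_i/\bar c_i)+\omega_i\big).$$
Splitting $v$ adds $D_v$ to $\sum_i\log(w_i/\bar c_i)$. In $\int I$, the coefficient of $D_v$ is therefore $s_v+43\chi_v+19\chi_{v^+}=m_v$. By (8),
$$\int_0^{\Theta^\nu}I(s)\,ds\le An-\Lambda-\mathcal H.\tag{10}$$

### B.3 Counting plain gaps

**Lemma B.2.** *Let $\Pi(s)$ be the number of plain gaps at level $s$. Then $\int_0^{\Theta^\nu}\Pi(s)\,ds\le C_1(\mathcal H+\Lambda)$ for a universal $C_1$.*

*Proof.* We first show that the sum of $m_v$ over unmarked nodes is $O(\mathcal H+\Lambda)$. Each unmarked node falls under one of three cases.

*(a) The node is unbalanced, is a root, or has an unbalanced parent.* Unbalanced nodes contribute at most $C_\varepsilon\mathcal H$ by Lemma B.1. Their children contribute at most twice that. Roots contribute at most $\Lambda$.

*(b) The node $v$ is balanced and has an unbalanced child or grandchild.* Choose such a descendant $u$ whose parent is balanced. Then $m_v\le2w_u^\nu$, and each $u$ is chosen at most twice.

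From $u$, descend to a longer child repeatedly, stopping at the first atom or balanced node. Leaving an unbalanced internal node $u'$ decreases the $\nu$-th power of the length by at most
$$m_{u'}+\min\{w_{u'_L},w_{u'_R}\}^\nu\le C_\varepsilon m_{u'}H_{u'}.$$
If the descent stops at a balanced node $u''$, then its parent $u'$ lies on the descent, and $w_{u''}^\nu\le5m_{u''}\le5C_\varepsilon m_{u'}H_{u'}$. Descents from distinct $u$ are disjoint, because each $u$ has a balanced parent. Hence $\sum_uw_u^\nu\le6C_\varepsilon\mathcal H+n$.

*(c) The node and its parent are balanced, but the next jump is a top jump or splits an unbalanced node.* Fix such a jump, of size $c$. The nodes that end at it are nested and have $m_v\le\min\{c,\Theta\}^\nu$. Those in the present case satisfy $m_v\le\frac23m_{v^+}$, so they contribute at most $3\min\{c,\Theta\}^\nu$. The sum over all such jumps is at most $3\Lambda+3C_\varepsilon\mathcal H$.

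Core nodes are never plain. Any other node $v$ is a gap on a set of levels of measure $\Delta_v\le m_{v^+}$. Roots contribute at most $\Lambda$ in total. For a non-root, non-core $v$, there are three possibilities:

- $v^+$ is unmarked.
- $v^+$ is marked and $v^{++}$ is unmarked. Then $m_{v^+}\le m_{v^{++}}$.
- $v^+$ is marked and $v$ is unmarked. Then $m_{v^+}\le3m_v$.

In each case $m_{v^+}\le3m_u$ for an unmarked node $u\in\{v,v^+,v^{++}\}$. Each $u$ is used at most seven times. ∎

### B.4 The loss at one level

Choose an integer $K\ge\max\{3,48C_1\}$, and put $\delta=10^{-K}$ and $\xi=\delta/100$. The constant $\theta_0$ will be large in terms of $K$.

We assign components from the last block to the first, so $\ell_{i+1}$ is known when block $i$ is treated. The final scale is $2\lambda$. The *loss* of block $i$ is
$$-\log q_i-\log(w_i/\bar c_i)-\omega_i,$$
and $\mathcal L(s)$ denotes the sum of the losses. Thus $-\log\prod_iq_i=I(s)+\mathcal L(s)$.

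Since $c_i\ge\theta$, a straight component has $q_i^{-2}\le10\frac{w_i}\theta(1+\frac{w_i}\theta)\max\{1,\theta/\ell_{i+1}\}$. Its loss is therefore at most
$$3+\tfrac12\log^+\frac\theta{w_i}+\tfrac12\log^+\frac\theta{\ell_{i+1}}+\log\frac{\bar c_i}\theta.\tag{11}$$
The third term vanishes unless block $i+1$ carries a turn, in which case $\ell_{i+1}=w_{i+1}$.

**Low levels, $\theta<\theta_0$.** Use straight components only. There are at most $n$ blocks, and $w_i\ge1$. For $z\le\Theta$ we have $\mathcal N(z)\le\min\{n,\Lambda z^{-\nu}\}\le\sqrt{n\Lambda}\,z^{-\nu/2}$. Hence
$$\sum_i\log\frac{\bar c_i}\theta\le\int_\theta^\Theta\mathcal N(z)\frac{dz}z\le2\alpha\sqrt{n\Lambda/s}.$$
By (11), the low levels contribute at most $C(\theta_0)\sqrt{n\Lambda}$ to $\int\mathcal L$.

**High levels, $\theta\ge\theta_0$.** Put $\zeta_k=\theta^{1-10^{-k}}$ for $0\le k\le K$. Call block $i$:

- *short* if $w_i<\theta^{1-\delta/4}$;
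- *exceptional* if $\max\{w_i,\bar c_i\}>\theta^{1+\xi}$, or if it is not short and lacks one of the $K$ jumps required in Lemma 2.4;
- *regular* if it is neither short nor exceptional.

Put $d_i=\log(\theta/w_i)$ if $w_i<\theta^{1-\xi}$, and $d_i=0$ otherwise. Put $e_i=\log\max\{\theta,w_i,\bar c_i\}$ for exceptional blocks, and $e_i=0$ otherwise.

**Lemma B.3.** *At each high level, the components can be chosen so that Lemma 2.2 applies and*
$$\mathcal L(s)\le\frac6K\Pi(s)+\frac34\sum_id_i+2\sum_ie_i+\log\frac{2\lambda}\theta .$$

*Proof.* Apply the first of the following rules that fits block $i$.

1. If it is short or exceptional, use a straight component.
2. If $\ell_{i+1}>c_i\theta^{\delta/2}$, use a straight component and call the block *forced*.
3. If it is mixed and block $i+1$ carries a turn, use the four-piece turn.
4. Otherwise, use the planar turn.

In rule 3 the checkpoint splits a balanced node whose right child contains gap $i+1$. So $\ell_{i+1}=w_{i+1}\le3c_i$, which is accepted. In rule 4 the tilt is at most $2\theta^{-3\delta/4}\le\theta^{-\delta/2}$, so $\ell_{i+1}$ is accepted as well.

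*Turns.* Rule 3 has loss at most $0$. Rule 4 has loss at most $6/K$ on a plain block and at most $3$ on a mixed block. The latter case occurs only directly before a straight component, because the last block is never mixed.

*Forced blocks.* Suppose blocks $i-1$ and $i$ are both forced. Then $2(w_i+c_i)>\theta^{1+\delta/2}$ and block $i$ is regular, so $c_i\ge\theta^{1+\delta/2}/4\ge w_i$. Also $\ell_{i+1}\ge c_i$, so Lemma 2.3 gives $q_i^{-2}\le18w_i/c_i$. The loss of block $i$ is at most
$$1+\tfrac12\log\frac{18\bar c_i^2}{w_ic_i}\le1+\tfrac12\log\big(72\,\theta^{2\xi-\delta/4}\big)\le0.$$

*Remaining blocks.* Call a block *paying* if it is short, exceptional, or the first in a maximal run of forced blocks. Charge each paying block with its own loss and with that of a mixed planar block directly before it. We have $\log^+(\theta/w_j)\le d_j+\xi\log\theta$ for all $j$, and $\xi\log\theta\ge6$. By (11), the charge is at most
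$$\tfrac12d_i+\tfrac12d_{i+1}\mathbf 1[\text{block }i+1\text{ carries a turn}]+e_i+3\xi\log\theta .$$
Each $\frac12d_j$ appears at most once in the sum of these charges.

It remains to pay for the terms $3\xi\log\theta$. A turn has scale at most $\theta^{1+\xi}$, so it cannot follow a forced block. Hence every maximal forced run is followed by a short or exceptional block, or ends with the last block. We may thus assign at most $6\xi\log\theta$ to each short or exceptional block, with one possible term left over.

For a short block, $6\xi\log\theta\le d_i/4$. For an exceptional block, $6\xi\log\theta\le e_i$. The leftover term occurs only if the last block is forced. Then $2\lambda>\theta^{1+\delta/2}$, so $3\xi\log\theta\le\log(2\lambda/\theta)$. ∎

### B.5 Proof of Lemma 3.1

We integrate the terms of Lemma B.3 over the high levels.

**Plain gaps.** By Lemma B.2 and the choice of $K$, they contribute at most $(\mathcal H+\Lambda)/8$.

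**The terms $d_i$.** Suppose a node $u$ has $d_i>0$ as a gap at some high level. Put $Y_u=\log(c_{u^+}/w_u)$. Whenever $u$ is a gap we have $\theta\le c_{u^+}$. So $u$ contributes at most $m_{u^+}Y_u$ to $\int\sum_id_i$. Moreover, $Y_u\ge\xi\log\theta_0\ge7A$.

For an internal node $v$, Lemma B.1(3) shows that the sum of $Y_u$ over its children of this kind is at most $\frac76H_v$. For a root, $h(w_u/\Theta)-1\ge Y_u-1\ge\frac67Y_u$. Hence
$$\frac34\int\sum_id_i\,ds\le\frac78\mathcal H .$$

**The terms $e_i$.** For $z\ge1$, the atoms and the jumps smaller than $\min\{z,\Theta\}$ have total length at most
$$n+\int_0^{\min\{z,\Theta\}}\mathcal N(y)\,dy\le6\Lambda z^{1-\nu}.\tag{12}$$
Put $z_0=\theta^{1+\xi}$. We bound the three kinds of exceptional blocks.

- By (12) with $z=5\theta$, the gaps have total length $O(\Lambda\theta^{1-\nu})$. Since $(\log w)/w$ decreases for $w\ge e$,
$$\sum_{w_i>z_0}\log w_i=O(\Lambda\theta^{-\nu-\xi}\log\theta).$$
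- If $z_0\ge\Theta$, no block has $\bar c_i>z_0$. Otherwise,
$$\sum_{\bar c_i>z_0}\log\bar c_i\le\mathcal N(z_0)\log z_0+\int_{z_0}^\Theta\mathcal N(z)\frac{dz}z=O(\Lambda\theta^{-\nu-\nu\xi}\log\theta).$$
- Suppose a gap is not short and lacks the $k$-th required jump. Then its last $\zeta_k$ time units consist of atoms and parts of jumps smaller than $\min\{K\zeta_{k-1},\Theta\}$. By (12), the number of such gaps is at most
$$6K\Lambda\,\zeta_{k-1}^{1-\nu}/\zeta_k=6K\Lambda\,\theta^{-\nu-(10(1-\nu)-1)10^{-k}}\le6K\Lambda\theta^{-\nu-\delta}.$$
Unless it was counted above, such a block has $e_i\le2\log\theta$.

Altogether, $\sum_ie_i=O(K^2\Lambda s^{-1-\xi}\log s)$. This is integrable at infinity. For large $\theta_0$, the integral of $2\sum_ie_i$ over the high levels is therefore at most $\Lambda/8$.

**The last term.** It is positive at all levels, and
$$\int_0^{\Theta^\nu}\log\frac{2\lambda}{s^\alpha}\,ds=\Theta^\nu\Big(\log\frac{2\lambda}\Theta+\alpha\Big)\le\Theta^\nu\Big(\log\frac\lambda\Theta+2\Big).$$

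**Conclusion.** Add these bounds, the low-level bound and (10). The terms in $\mathcal H$ cancel. So $I+\mathcal L$ is bounded above by a function whose integral over $(0,\Theta^\nu)$ is at most
$$An-\tfrac34\Lambda+C(\theta_0)\sqrt{n\Lambda}+\Theta^\nu\big(\log(\lambda/\Theta)+2\big).$$
Choose $C_0$ so large that $\Lambda\ge C_0n$ implies $An+C(\theta_0)\sqrt{n\Lambda}\le\Lambda/4$. Since $\Lambda=\Theta^\nu\mathcal N(\Theta)$, some level satisfies
$$\prod_iq_i\ge e^{\mathcal N(\Theta)/2-2}\,\Theta/\lambda .$$
Lemma 2.2 gives height at least $e^{\mathcal N(\Theta)-4}\Theta^2/(4\lambda^3)\ge e^{\mathcal N(\Theta)-6}\Theta^2/\lambda^3$. ∎

## C Proofs: Tightness of the Anytime Trade-off

We prove item 3 of Theorem 4.2. The *weight* of a finite schedule is one plus the sum of its steps. We use three published facts about the *primitive* schedules of Zhang and Jiang (2026). All three are stated in Sections 2 and 3.3 of Zhang et al. (2025).

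- **(P1)** The empty schedule is primitive. If $\mathbf s,\mathbf s'$ are primitive with weights $x,y$, then so is $(\mathbf s,1+c,\mathbf s')$, where $c>0$ solves $c(x+y+c)=xy$.
- **(P2)** A primitive schedule of weight $W$ ends at a point $x$ with
$$(W-1)\big(f(x)-f(x^\star)\big)+\tfrac12W(W-1)\|\nabla f(x)\|^2\le\tfrac12\|x_0-x^\star\|^2.$$
- **(P3)** If a step $1+c$ followed by a primitive schedule of weight $W>1$ leads from $x$ to $x'$, then
$$\|\nabla f(x')\|^2\le\Big(1+\frac{c^2}{W(W-1)}\Big)\|\nabla f(x)\|^2,\qquad f(x')-f(x)\le\frac{c^2}{2(W-1)}\|\nabla f(x)\|^2 .$$

The silver schedules are $\mathbf s_0=()$ and $\mathbf s_{j+1}=(\mathbf s_j,1+\rho^{j-1},\mathbf s_j)$. By (P1), $\mathbf s_j$ is primitive, with weight $\rho^j$ and length $2^j-1$.

**Intermediate iterates.** We claim that every iterate $x'$ of $(1+c,\mathbf s_j)$ started at $x$ satisfies
$$f(x')-f(x)\le(4c^2+\rho^{2j})\|\nabla f(x)\|^2.\tag{13}$$
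For $j\le1$, smoothness shows that the first step raises $f$ by at most $\frac12c^2\|\nabla f(x)\|^2$, and that a step $\sqrt2$ does not raise it.

For $j\ge2$, induction covers the first half $(1+c,\mathbf s_{j-1})$. For the second half $(1+\rho^{j-2},\mathbf s_{j-1})$, apply (P3) to the first half and then use induction. The resulting coefficient is at most
$$\tfrac12c^2+(1+4\rho^{-2})(\rho^{2j-2}+2c^2)\le4c^2+\rho^{2j}.$$

**The schedule.** Put $\kappa=\gamma/(2\hat\gamma)\in(0,\frac12]$, and start with $\mathbf s_1$. Suppose the current prefix has length $n_i$ and weight $W_i\ge\rho$. Use (P1) to append the silver schedule whose weight $y_i$ is the largest power of $\rho$ not exceeding $W_i^{1-\kappa}$. The joining step has $c\le y_i$, so $W_i+y_i\le W_{i+1}\le3W_i$.

Since $1-(1-\kappa)(1-\nu)=1/\hat\gamma$,
$$n_{i+1}-n_i=y_i^\nu=O\big((W_{i+1}-W_i)\,W_{i+1}^{1/\hat\gamma-1}\big).$$
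Summing gives $n_{i+1}=O(W_i^{1/\hat\gamma})$.

By (P2), $r_{n_i}\le1/W_i=O(n_i^{-\hat\gamma})$, and $\|\nabla f(x_{n_i})\|^2\le2W_i^{-2}\|x_0-x^\star\|^2$. For $n_i\le n\le n_{i+1}$, (13) then gives
$$r_n\le W_i^{-1}+10\,y_i^2W_i^{-2}\le11\,W_i^{-2\kappa}=O(n^{-\gamma}).\qquad∎$$
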